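# Energy-space scattering for the one-dimensional defocusing wave equation with a decaying coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}-u_{xx}+K(x)|u|^{p-1}u=0$ with $K\ge0$ and $p>1$. If $\int_{|x|>\rho}K=O(\rho^{-(p+1)/2})$, every finite-energy solution scatters in the unweighted energy norm. No smoothness or repulsivity of $K$ is needed. For compactly supported $K$, the scattering map is a homeomorphism. For repulsive $K$, compactly supported data scatter as soon as $K\in L^1$, and this threshold is sharp. We also recover a compactly supported $K$ from a single solution, with Lipschitz stability for its antiderivative.

## 1. Introduction

We consider real solutions of
$$u_{tt}-u_{xx}+K(x)f(u)=0,\qquad f(u)=|u|^{p-1}u,\qquad (u,u_t)|_{t=0}=\varphi=(u_0,u_1).\tag{1}$$
Throughout, $p>1$, and $K\ge0$ is locally integrable and not a.e. zero. Put
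$$F(u)=\frac{|u|^{p+1}}{p+1},\qquad e=\tfrac12(u_t^2+u_x^2)+KF(u),\qquad E=\int e\,dx .$$
We use four spaces.

- $\mathcal E$ is the space of all finite-energy data. It is a reflexive Banach space with norm $\|u_0'\|_2+\|u_1\|_2+\|u_0\|_{L^{p+1}(K\,dx)}$.
- $X\subset\mathcal E$ consists of the compactly supported data in $H^1\times L^2$.
- $\mathcal H=\dot H^1\times L^2$, with the first component taken modulo constants.
- $Y=\dot H^1(\langle x\rangle^{-1}dx)\times L^2(\langle x\rangle^{-1}dx)$.

Let $S(t)$ be the free wave group and $\vec u=(u,u_t)$. We say that $u$ **scatters** to $\psi\in\mathcal H$ if $\|S(-t)\vec u(t)-\psi\|_{\mathcal H}\to0$ as $t\to\infty$. We write $\Phi(\varphi)$ for the limit of $S(-t)\vec u(t)$ in the weaker norm of $Y$.

### Previous results

Campos, Murphy and Scarpelli [1] take $p=3$ and $K$ smooth, supported in $[-1,1]$, with $K(0)>0$ and repulsive: $xK'\le0$. They prove that $\Phi(\varphi)$ exists in $Y$ for $\varphi\in X$, and that
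$$\|K_1-K_2\|_\infty\lesssim\Big(\sup_{\varphi\in X\setminus\{0\}}\frac{\|\Phi_1(\varphi)-\Phi_2(\varphi)\|_Y}{\|\varphi\|_{\mathcal H}}\Big)^{1/8}.$$
They ask whether the support assumption on $K$ can be relaxed and the spaces $X,Y$ optimized.

For a class of nonlinearities concentrated on a bounded interval, Komech [5] proved that finite-energy solutions converge locally to stationary states. Komech and Merzon [6] studied scattering and asymptotic completeness for a nonlinearity concentrated at one point. For $K\equiv1$, solutions instead decay in $L^\infty$ [7, 9].

The radial equation in three dimensions is the Dirichlet half-line problem with $K=x^{1-p}$. For $3\le p<5$, Shen [8] proved scattering there when the initial energy is integrable against $\langle x\rangle^{(5-p)/(p+1)}$.

### New results

**Theorem 1 (all finite-energy data, no repulsivity).** *Suppose that*
$$\int_{|x|>\rho}K\,dx\le C\rho^{-(p+1)/2}\qquad(\rho\ge1).\tag{2}$$
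*Then every finite-energy solution scatters, and $\frac12\|\Phi(\varphi)\|_{\mathcal H}^2=E(\varphi)$. The map $\Phi:\mathcal E\to\mathcal H$ is continuous and onto. If $K$ has compact support, $\Phi$ is a homeomorphism.*

Condition (2) is critical for the energy-preserving scaling. For $p=3$ it allows every measurable $0\le K\le C\langle x\rangle^{-3}$. For compactly supported coefficients covered by [5], the scattering assertion could also be deduced from Komech's theorem. The main points of Theorem 1 are the critical tail and the homeomorphism.

**Theorem 2 (long-range coefficients).** *Let $K\in C^1\cap L^1$ with $xK'\le0$. Then the solution scatters:*

*(a) for every $\varphi\in X$;*

*(b) for every $\varphi$ in a dense $G_\delta$ subset of $\mathcal E$;*

*(c) when $K\asymp\langle x\rangle^{-\gamma}$ with $1<\gamma<\frac{p+3}2$, for every $\varphi$ with $\int\langle x\rangle^\kappa e(0,x)\,dx<\infty$, where $\kappa=\frac{p+3-2\gamma}{p+1}$.*

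For $\gamma=p-1$, the exponent in (c) is the one Shen found in the radial problem.

**Theorem 3 (integrability is the threshold).**

*(a) If $K\in L^1$, then $\Phi(\varphi)$ exists and lies in $\mathcal H$ for every $\varphi\in\mathcal E$.*

*(b) Every $\psi\in\mathcal H$ is the state to which some finite-energy solution scatters if and only if $K\in L^1$.*

*(c) If $\int_0^\infty K=\int_{-\infty}^0K=\infty$, then no nonzero finite-energy solution scatters.*

Thus for $K=\langle x\rangle^{-\gamma}$ and any $p>1$, a solution with nonzero data in $X$ scatters if and only if $\gamma>1$.

**Theorem 4 (recovery).**

*(a) Every $K\in L^1$ is determined by $\Phi|_X$.*

*(b) Let $K_1,K_2$ be supported in $[-1,1]$ with $\|K_j\|_1\le B$. Fix one datum $\varphi$ with $\|\varphi\|_{\mathcal H}\le B$ and $B^{-1}\le|u_0|\le B$ on $[-1,1]$. Write $\Phi_j(\varphi)=(U_j,V_j)$, $R_j=V_j-U_j'$ and $\mathcal K(x)=\int_x^\infty(K_1-K_2)$. Then, with $C=C(p,B)$,*
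$$C^{-1}\|\mathcal K\|_{L^2(-1,1)}\le\|R_1-R_2\|_{L^2(-1,1)}\le C\|\mathcal K\|_{L^2(-1,1)}.$$
*If also $\|K_j\|_{C^m}\le B$ for an integer $m\ge1$, then*
$$\|K_1-K_2\|_\infty\le C(p,B,m)\,\|\Phi_1(\varphi)-\Phi_2(\varphi)\|_Y^{2m/(2m+3)}.$$

The exponent is $2/5$ for $m=1$ and tends to $1$ as $m\to\infty$.

Applying (b) to $\varphi_n=(\chi(x/n),0)$, where $\chi\in C_c^\infty$ equals $1$ on $[-1,1]$, shows that the supremum in the estimate of [1] is infinite whenever $K_1\ne K_2$, since $\|\varphi_n\|_{\mathcal H}\to0$. That estimate should therefore be read with the supremum restricted to the test data used in its proof.

We do not decide whether all finite-energy solutions scatter for every integrable $K$ violating (2).

**Sources of ideas.** The construction of radiation fields from the energy flux and the use of inward energy follow Shen [8]. Lemma 6 is in the spirit of the channel-of-energy method [3, 4]. The weight in Section 5 is a variant of the weighted null multipliers of [2]. The proofs below do not rely on results from these papers.

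## 2. Preliminaries

Write $\partial_\pm=\partial_t\pm\partial_x$, $r=\partial_-u$, $l=\partial_+u$ and $N=Kf(u)$. Let $r_0,l_0$ be the initial values of $r,l$. A solution is a continuous function satisfying
$$u(t,x)=u_{\rm lin}(t,x)-\frac12\iint_{\Delta(t,x)}N\,dy\,ds.\tag{3}$$
Here $u_{\rm lin}$ is the free wave with the same data, and $\Delta(t,x)$ is the characteristic triangle with apex $(t,x)$ and base on $\{t=0\}$.

We use two elementary facts.

**(G)** Let $\Delta$ be a characteristic triangle with base $J$, and let $\nu\ge0$ be a finite measure on $J$. If $w\in C(\Delta)$ and $|w(P)|\le A+\iint_{\Delta(P)}|w|\,d\nu(y)\,ds$ on $\Delta$, then $|w|\le Ae^{|J|\nu(J)}$. This is Gronwall's inequality.

**(H)** If $g\in L^2$ and the intervals $J_n$ satisfy $|J_n|\to\infty$ or $\operatorname{dist}(0,J_n)\to\infty$, then $|J_n|^{-1/2}\int_{J_n}|g|\to0$. To see this, approximate $g$ in $L^2$ by compactly supported functions.

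A contraction argument in the sup norm solves (3) for a short time over any compact base, and (G) gives uniqueness. Differentiating (3) gives
$$\begin{aligned}r(t,x)&=r_0(x-t)-\int_{x-t}^xN(t+y-x,y)\,dy,\\ l(t,x)&=l_0(x+t)-\int_x^{x+t}N(t+x-y,y)\,dy.\end{aligned}\tag{4}$$
The integrals are continuous in $(t,x)$, so $Nr,Nl\in L^1_{\rm loc}$. Also $\partial_+r=\partial_-l=-N$ along almost every corresponding null line. Hence
$$\partial_-(\tfrac12l^2)+K\partial_+F(u)=0,\qquad \partial_+(\tfrac12r^2)+K\partial_-F(u)=0.\tag{5}$$
The integrations by parts below are justified by integrating each term along its own direction and using Fubini's theorem.

Adding the identities (5) gives $\partial_te=\partial_x(u_tu_x)$. The energy flux densities through right-going and left-going null lines are, respectively,
$$q=\tfrac12l^2+KF(u),\qquad \tilde q=\tfrac12r^2+KF(u).$$
The flux bounds $u$ on every triangle, so solutions are global in both time directions. The energy is conserved, and
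$$\int_{\mathbb R}q(y-z,y)\,dy\le E,\qquad\int_{\mathbb R}\tilde q(z-y,y)\,dy\le E\qquad(z\in\mathbb R).\tag{6}$$

Any two points are joined by two null segments. Also $\min_JF(u(t))\le E/\int_JK$ for a compact interval $J$ with $\int_JK>0$. Therefore
$$|u(P)-u(P')|\le CE^{1/2}|P-P'|^{1/2},\qquad |u(t,x)|\le C_{K,E}\langle x\rangle^{1/2}.\tag{7}$$

Finally, $\partial_+(ur)+\partial_-(ul)=2rl-2uN$. For $\chi\in C_c^\infty(\mathbb R)$ this gives
$$\frac d{dt}\int\chi uu_t=\int\chi\big(u_t^2-u_x^2-(p+1)KF(u)\big)-\int\chi'uu_x.\tag{8}$$

We identify $\psi=(U,V)\in\mathcal H$ with $(R,L)=(V-U',V+U')\in L^2\times L^2$, and put
$$E_0(\psi)=\tfrac12\|\psi\|_{\mathcal H}^2=\tfrac14(\|R\|_2^2+\|L\|_2^2).$$
Under this identification, $S(-t)\vec u(t)=(r(t,\cdot+t),\,l(t,\cdot-t))$.

## 3. Radiation fields and the proof of Theorem 3

### Existence of $\Phi$

Let $K\in L^1$. By Hölder's inequality and (6), on the part of any null line lying over a spatial interval $J$,
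$$\int_J|N|\,dy\le CE^{p/(p+1)}\Big(\int_JK\Big)^{1/(p+1)}.\tag{9}$$
We may therefore define
$$R(z)=r_0(z)-\int_z^\infty N(y-z,y)\,dy,\qquad L(z)=l_0(z)-\int_{-\infty}^zN(z-y,y)\,dy.\tag{10}$$
The integrals are continuous in $z$. By (4),
$$\begin{aligned}r(t,x)&=R(x-t)+\int_x^\infty N(t+y-x,y)\,dy,\\ l(t,x)&=L(x+t)+\int_{-\infty}^xN(t+x-y,y)\,dy.\end{aligned}\tag{11}$$

By (9), $r(t,\cdot+t)-R$ and $l(t,\cdot-t)-L$ tend to zero locally uniformly. Since $r(t)$ and $l(t)$ are bounded in $L^2$, it follows that $S(-t)\vec u(t)\to(R,L)$ weakly in $\mathcal H$ and strongly in $Y$. This proves (a), with $\Phi(\varphi)=(R,L)$. It also shows that
$$E_0(\Phi(\varphi))\le E(\varphi),\quad\text{and equality implies that $u$ scatters.}\tag{12}$$
The same argument for $t\to-\infty$ gives $L^-\in L^2$ such that
$$l(t,x)=L^-(x+t)-\int_x^\infty N(t+x-y,y)\,dy.\tag{13}$$

**Lemma 5.** *Let $K\in L^1$. If $\varphi_n\rightharpoonup\varphi$ in $\mathcal E$, then $\Phi(\varphi_n)\rightharpoonup\Phi(\varphi)$ in $\mathcal H$.*

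*Proof.* The free waves converge pointwise and are equicontinuous, so they converge locally uniformly. By (7) and (G), so do the solutions. By (9), the integrals in (10) converge pointwise and boundedly. Thus $\Phi(\varphi_n)\to\Phi(\varphi)$ as distributions. The sequence is bounded in $\mathcal H$ by (12). ∎

### Every state is attained when $K\in L^1$

Let $\mathcal A$ be the set of $\psi\in\mathcal H$ for which some $\varphi$ satisfies $\Phi(\varphi)=\psi$ and $E(\varphi)\le E_0(\psi)$. By (12), it suffices to prove $\mathcal A=\mathcal H$.

If $\Phi(\varphi_n)\rightharpoonup\psi$ and $\limsup E(\varphi_n)\le E_0(\psi)$, then $\psi\in\mathcal A$. Indeed, take a weak limit of a subsequence of $\varphi_n$, and use Lemma 5 and the weak lower semicontinuity of $E$. In particular $\mathcal A$ is closed, so we may assume that $\psi=(R,L)$ is supported in some $[-b,b]$.

The free wave
$$v(t,x)=-\frac12\int_{-\infty}^{x-t}R-\frac12\int_{x+t}^\infty L$$
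is bounded and vanishes for $|x|<t-b$. Let $u^n$ solve (1) with $\vec u^n(n)=\vec v(n)$, and put $\varphi_n=\vec u^n(0)$. Then $E(\varphi_n)\to E_0(\psi)$. By (9) and (11) at $t=n$, we have $\Phi(\varphi_n)-\psi\to0$ locally uniformly, hence weakly. So $\psi\in\mathcal A$.

### Non-integrable coefficients

Suppose that $\int_0^\infty K=\infty$ and that $u$ scatters to $(R,L)$. For $z'<z$, the identity $u_x=(l-r)/2$ gives
$$u(t,t+z)-u(t,t+z')\to c:=-\frac12\int_{z'}^zR.$$
By (6), $l$ is square integrable on the line $x=t+z'$, so $u(t+z-z',t+z)-u(t,t+z')\to0$. Hence
$$u(y-z,y)-u(y-z',y)\to c\qquad(y\to\infty).$$
Both terms belong to $L^{p+1}(K\,dy)$ by (6), which forces $c=0$. Thus $R=0$. In the same way, $\int_{-\infty}^0K=\infty$ forces $L=0$. This completes (b).

In the situation of (c), a scattering solution therefore satisfies $\|u_t(t)\|_2+\|u_x(t)\|_2\to0$. Take a cutoff $0\le\chi_0\le1$ equal to $1$ on $[-3,3]$, and put $\chi=\chi_0(\cdot/T)$. As $T\to\infty$, the following hold uniformly for $t\in[T,2T]$:

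- $\|u(t)\|_{L^2(\operatorname{supp}\chi)}=o(T)$, because $|u(t,x)|\le C+o(1)|x|^{1/2}$;
- $\int\chi KF(u)=E+o(1)$, because the energy in $|x|>3T$ is at most the initial energy in $|x|>T$.

Integrating (8) over $[T,2T]$ gives $(p+1)ET=o(T)$. So $E=0$ and $u=0$. ∎

## 4. Proof of Theorem 1

If a measure satisfies $\mu([\rho,\infty))\le C\rho^{-(p+1)/2}$ for $\rho\ge1$, dyadic summation gives
$$\int_{[\rho,\infty)}y^{p/2}\,d\mu(y)\le C\rho^{-1/2}\qquad(\rho\ge1).\tag{14}$$

### Solutions without radiation are stationary

**Lemma 6.** *Let $I=\mathbb R$ or $I=(0,\infty)$. Let $\mu\ge0$ be a locally finite measure on $I$ with the tail bound above. Let $U$ be uniformly $\frac12$-Hölder on $\mathbb R^2$ with $|U|\le C\langle x\rangle^{1/2}$. Assume:*

*(i) $U$ satisfies (3), with $d\mu$ in place of $K\,dy$ and with data satisfying $U_0',U_1\in L^2$, on all triangles with base in $I$;*

*(ii) $\partial_-U=A_+$ and $\partial_+U=-A_-$ as distributions on $\mathbb R\times I$, where*
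$$A_\pm(t,x)=\int_{(x,\infty)}f\big(U(t\pm(y-x),y)\big)\,d\mu(y).$$

*Then on $\mathbb R\times I$ the function $U$ is independent of $t$, $U''=f(U)\mu$, and $|U|$ is convex.*

*Proof.* Fix $T>0$ and let $M(x)=\sup_{|t|\le x+T}|U(t,x)|$. We first show that
$$M(x)=o(x^{1/2})\qquad(x\to\infty).\tag{15}$$
Fix $\delta\in(0,1)$ and consider the forward and backward triangles with base $[\delta x,2x]$. On them $|U|^{p-1}\le Cx^{(p-1)/2}$, and for large $x$,
$$x\cdot x^{(p-1)/2}\mu([\delta x,2x])\le C_\delta.$$
By (G) and (H), on these triangles $\sup|U|\le C_\delta\sup|U_{\rm lin}|=o(x^{1/2})$. They contain every point $(t,x)$ with $|t|\le(1-\delta)x$. Hölder continuity then gives $\limsup M(x)x^{-1/2}\le C\delta^{1/2}$. Letting $\delta\to0$ proves (15).

By (ii),
$$U_t(t,x)=\frac12\int_{(x,\infty)}\big[f(U(t+y-x,y))-f(U(t-y+x,y))\big]\,d\mu(y).$$
The integrand vanishes at $y=x$. Hence the right side is continuous even if $\mu$ has atoms, and $U_t$ is a classical derivative.

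For $x\in I\cap(-T,\infty)$, put $h(x)=\sup_{|t|\le x+T}|U_t(t,x)|$. By (14), $h(x)\le Cx^{-1/2}$ for $x\ge1$. If $|t|\le x+T$ and $y>x$, then $|t\pm(y-x)|\le y+T$. The mean value theorem therefore gives
$$h(x)\le p\int_{(x,\infty)}(y-x)M(y)^{p-1}h(y)\,d\mu(y).\tag{16}$$
Let $H_\rho=\sup_{x\ge\rho}x^{1/2}h(x)$, which is finite for $\rho\ge1$. By (14) and (16),
$$H_\rho\le CH_\rho\sup_{y\ge\rho}\big(M(y)y^{-1/2}\big)^{p-1}.$$
By (15), $h$ vanishes for large $x$.

Suppose $h=0$ on $(b,\infty)$, where $b\in I\cap(-T,\infty)$. For small $\eta>0$, (16) gives
$$\sup_{[b-\eta,b]}h\le C\eta\sup_{[b-\eta,b]}h,$$
so $h$ also vanishes near $b$. Hence $h\equiv0$. Since $T$ was arbitrary, $U_t=0$ on $\mathbb R\times I$.

Now (ii) gives $U'=-\int_{(x,\infty)}f(U)\,d\mu$, so $U''=f(U)\mu$. The continuous nonnegative function $|U|$ is convex on each component of $\{U\ne0\}$. It is therefore convex on $I$. ∎

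### Pointwise decay

**Proposition 7.** *Under (2), every finite-energy solution satisfies $\langle x\rangle^{-1/2}u(t,x)\to0$ as $|t|+|x|\to\infty$.*

*Proof.* Suppose that $|u(t_n,x_n)|\ge c\langle x_n\rangle^{1/2}$ with $c>0$ and $|t_n|+|x_n|\to\infty$. After reflecting in $x$ and passing to a subsequence, one of two cases occurs.

1. $x_n$ converges and $|t_n|\to\infty$. Put $\lambda_n=1$ and $I=\mathbb R$.
2. $x_n\to+\infty$. Put $\lambda_n=x_n$ and $I=(0,\infty)$.

Define
$$u^n(t,x)=\lambda_n^{-1/2}u(t_n+\lambda_nt,\lambda_nx),\qquad K_n(x)=\lambda_n^{(p+3)/2}K(\lambda_nx).$$
Then $u^n$ solves (1) with coefficient $K_n$, has energy $E$, and satisfies (7) uniformly in $n$. Moreover, $\int_\rho^\infty K_n\le C\rho^{-(p+1)/2}$ for all $\rho>0$.

Along a subsequence, $u^n\to U$ locally uniformly, $(u^n_x,u^n_t)(0)$ converges weakly in $L^2$, and $K_n\,dx\to\mu$ vaguely on $I$. By construction, $U(0,\cdot)$ is not identically zero on $I$.

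We check the hypotheses of Lemma 6. The double integral in (3) pairs $K_n\,dy$ with a continuous function of $y$ supported in the base. These functions converge uniformly, so (i) holds.

For (ii), rescale (13) and the first identity in (11). The free terms become
$$\lambda_n^{1/2}L^-(\lambda_n(x+t)+t_n)\quad\text{and}\quad\lambda_n^{1/2}R(\lambda_n(x-t)-t_n).$$
By (H), they tend to zero in $L^1_{\rm loc}$ in both cases. The integral terms are locally uniformly bounded on $\mathbb R\times I$, and their tails are uniformly small by (14). They converge to $A_\mp(t,x)$ whenever $x$ is not an atom of $\mu$. This proves (ii).

By Lemma 6, $|U|$ is a convex function of $x\in I$, and it grows sublinearly. In case 1, $U$ is therefore constant, so $Kf(U)=0$ and $U=0$. In case 2, $|U|$ is nonincreasing on $(0,\infty)$. It vanishes at $x=0$ because $u(t,0)$ is bounded, so $U=0$ on $I$. Both cases give a contradiction. ∎

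### Scattering

Fix a large $t$ and let $\Gamma=\{(s,y):|s-t|\le y\}$. By Proposition 7,
$$\varepsilon=\varepsilon(t):=\sup_\Gamma\langle y\rangle^{-1/2}|u|\to0\qquad(t\to\infty).$$
Let $I_0=[0,1]$ and $I_j=[2^{j-1},2^j]$ for $j\ge1$, so that $\int_{I_j}K\le C2^{-j(p+1)/2}$. For $k\ge0$, set
$$a_k=2^{-k/2}\sup_{\Gamma\cap\{y\le2^k\}}|u|,\qquad c_k=2^{-k/2}\Big(|u(t,0)|+\int_0^{2^{k+1}}(|u_x|+|u_t|)(t,y)\,dy\Big).$$
Then $a_k\le2\varepsilon$. Cauchy–Schwarz on each $I_j$ and Young's inequality give $\|c\|_{\ell^2}\le C$, uniformly in $t$.

Take a point of $\Gamma\cap\{y\le2^k\}$. Its characteristic triangle based at time $t$ lies in $\Gamma\cap\{y\le2^{k+1}\}$, and the vertical section of this triangle over $y$ has length at most $y$. Duhamel's formula from time $t$ therefore gives
$$a_k\le c_k+C\sum_{j\le k+1}2^{(j-k)/2}a_j^p\le c_k+C\varepsilon^{p-1}\sum_j2^{-|j-k|/2}a_j.$$
For large $t$, the last term is a positive operator applied to $a$, with norm at most $\frac12$ on both $\ell^2$ and $\ell^\infty$. Since $a\in\ell^\infty$, iteration gives $\|a\|_{\ell^2}\le2\|c\|_{\ell^2}\le C$.

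For $x\in I_k$,
$$\int_x^\infty|N(t\pm(y-x),y)|\,dy\le C\sum_{j\ge k}2^{-j/2}a_j^p.$$
By Young's inequality, the left side has $L^2(0,\infty)$ norm at most $C\|(a_j^p)\|_{\ell^2}\le C\varepsilon^{p-1}$. So (11) and (13) give
$$\|r(t)-R(\cdot-t)\|_{L^2(0,\infty)}+\|l(t)-L^-(\cdot+t)\|_{L^2(0,\infty)}\to0.$$
Both $L^-(\cdot+t)$ and $L(\cdot+t)$ tend to zero in $L^2(0,\infty)$, so we may replace $L^-$ by $L$. Also
$$\int_0^\infty KF(u(t))\,dx\le C\sum_ja_j^{p+1}\le C\varepsilon^{p-1}\to0.$$

The reflected argument treats $x<0$. Thus $u$ scatters and $E_0(\Phi(\varphi))=E(\varphi)$. This identity and Lemma 5 show that $\Phi$ is norm continuous. It is onto by Theorem 3(b).

### The homeomorphism

Let $\operatorname{supp}K\subset[-b,b]$. Suppose that $u$ and $\tilde u$ have the same $(R,L)$, and put $w=u-\tilde u$. Write $f(u)-f(\tilde u)=Vw$, where $0\le V\le p\max(|u|,|\tilde u|)^{p-1}$.

By Proposition 7, there is $T$ such that $10b\|K\|_1V\le1$ on $\Sigma=[T,\infty)\times[-b,b]$. By (11), on $\Sigma$,
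$$\partial_-w(t,x)=\int_x^b(KVw)(t+y-x,y)\,dy,\qquad\partial_+w(t,x)=\int_{-b}^x(KVw)(t+x-y,y)\,dy.\tag{17}$$
These integrals involve only times in $[t,t+2b]$.

Suppose $M=\sup_\Sigma|w|>0$. Since $w\to0$ uniformly on $[-b,b]$, there is a latest time $t_0$ at which $M$ is attained. Changing the sign of $w$ if needed, say $w(t_0,x_0)=M$.

By (17), $|w_t|,|w_x|\le M/(10b)$ on $\Sigma$. Hence $w\ge M/2$ on $[t_0,t_0+3b]\times[-b,b]$. Using (17) again, $w_t(t,x_0)\ge0$ for $t_0\le t\le t_0+b$. So $w(t_0+b,x_0)\ge M$, contradicting the choice of $t_0$.

Thus $w=0$ on $\Sigma$. By (11), $\partial_\pm w(T,\cdot)=0$ on all of $\mathbb R$, so $u=\tilde u$ by uniqueness. Hence $\Phi$ is a bijection.

Finally, suppose $\Phi(\varphi_n)\to\Phi(\varphi)$. Then $E(\varphi_n)\to E(\varphi)$. Lemma 5 and injectivity give $\varphi_n\rightharpoonup\varphi$. Each of the three terms of the energy is weakly lower semicontinuous, so each converges. Uniform convexity of $L^2$ and $L^{p+1}(K\,dx)$ gives $\varphi_n\to\varphi$ in $\mathcal E$. ∎

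## 5. Proof of Theorem 2

Since $K$ is integrable and monotone on each half-line, $xK(x)\to0$ as $|x|\to\infty$. Constants may depend on $K$, $p$ and $E$.

### Step 1: reduction to a flux estimate

For $\tau>0$, let
$$Q(\tau)=\int_0^\infty q(\tau+x,x)\,dx,\qquad\tilde Q(\tau)=\int_0^\infty\tilde q(\tau+x,-x)\,dx.$$
At a time $t>\tau$, split the energy into three parts.

- The energy in $|x|<t-\tau$ is at most $Q(\tau)+\tilde Q(\tau)$.
- The energy in $|x|>t+\tau$ is at most $\int_{|x|>\tau}e(0,x)\,dx$.
- For $|x-t|\le\tau$ use $e\le\frac14r^2+q$, and for $|x+t|\le\tau$ use $e\le\frac14l^2+\tilde q$.

By (6), $\int_{|x-t|\le\tau}q\,dx+\int_{|x+t|\le\tau}\tilde q\,dx$ is integrable in $t$, so it tends to zero along a sequence $t\to\infty$. With the local convergence proved in Section 3, this gives
$$E\le E_0(\Phi(\varphi))+Q(\tau)+\tilde Q(\tau)+\int_{|x|>\tau}e(0,x)\,dx.$$
Equality in (12) therefore follows from
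$$\int_0^\Lambda Q(\tau)\,d\tau=o(\Lambda)\qquad(\Lambda\to\infty)\tag{18}$$
and the same estimate for $\tilde Q$. By symmetry, we treat only $Q$.

### Step 2: weighted inward energy

For $\rho>0$, define $\beta_\rho(x)=1$ for $x\ge\rho$ and $\beta_\rho(x)=K(\rho)/K(x)$ for $0\le x<\rho$. The quotient is read as $0$ if $K(\rho)=0$. Let
$$D(\rho)=\int_0^\infty\beta_\rho(x)e(0,x)\,dx.$$
By dominated convergence, $D(\rho)\to0$ as $\rho\to\infty$. We claim that for $\tau\ge0$ and $0\le t\le\rho+\tau$,
$$\int_\rho^\infty q(t,x)\,dx+\int_\rho^\infty l^2(\tau+x,x)\,dx\le C\big(D(\rho)+K(\rho)\tau\big).\tag{19}$$

If $K(\rho)=0$, then $K=0$ and $l(t,x)=l_0(x+t)$ for $x\ge\rho$, $t\ge0$, and (19) is immediate.

Otherwise $\beta=\beta_\rho$ is Lipschitz and nondecreasing, while $\beta K$ is nonincreasing. By (5),
$$\partial_-(\tfrac12\beta l^2)+\partial_+(\beta KF(u))=-\tfrac12\beta'l^2+(\beta K)'F(u)\le0.$$
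Integrate over $\{0\le s\le t',\ (s-\tau)_+\le x\le A-s\}$. Discard the nonnegative outflow through the right side and the outflow $\frac12\beta l^2$ through $x=0$. Letting $A\to\infty$ gives
$$\int_{(t'-\tau)_+}^\infty\beta q(t',x)\,dx+\int_0^{(t'-\tau)_+}\beta l^2(\tau+x,x)\,dx\le2D(\rho)+K(\rho)\int_0^\tau F(u(s,0))\,ds.$$
By (7), $u(s,0)$ is bounded. Taking $t'=t$, and separately $t'\to\infty$, proves (19).

### Step 3: a Morawetz estimate averaged over scales

Let $\omega$ be smooth, odd and nondecreasing, with $\omega'=1$ on $[-1,1]$ and $\omega'=0$ outside $[-2,2]$. For $\lambda\ge1$ put $\alpha(x)=\lambda\omega(x/\lambda)$. Fix $\theta\in(\frac1{p+1},\frac12)$.

The difference of the identities (5), together with (8), gives
$$\begin{aligned}-\frac d{dt}\int(\alpha u_x+\theta\alpha'u)u_t={}&\int\alpha'\Big[(\tfrac12-\theta)u_t^2+(\tfrac12+\theta)u_x^2+(\theta(p+1)-1)KF(u)\Big]\\&-\int\alpha K'F(u)-\frac\theta2\int\alpha'''u^2.\end{aligned}$$
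The bracket is bounded below by a positive multiple of $e$, and $\alpha K'\le0$. The integral being differentiated is $O(\lambda)$ by (7). Hence
$$\int_0^{2\Lambda}\!\!\int_{|x|\le\lambda}e\le C\lambda+C\int_0^{2\Lambda}\!\!\int_{\lambda\le|x|\le2\lambda}\frac{u^2}{x^2}.$$

Hardy's inequality and the bound on $u(t,0)$ give $\int_{|x|\ge1}u^2x^{-2}\,dx\le C$. Averaging over $\lambda=2^j\rho$ with $0\le j<n$ and $\rho\ge1$, we obtain
$$\int_0^{2\Lambda}\!\!\int_{|x|\le\rho}e\le C\big(2^n\rho+\Lambda/n\big).$$
Take $\rho=4^{-n}\Lambda$, and use (19) with $\tau=2\Lambda$ on $x>\rho$. For large $\Lambda$,
$$\frac1\Lambda\int_0^{2\Lambda}\!\!\int_0^\infty q\le C\big(2^{-n}+n^{-1}+D(\rho)+4^n\rho K(\rho)\big).$$
Letting $\Lambda\to\infty$ and then $n\to\infty$ proves
$$\int_0^{2\Lambda}\!\!\int_0^\infty q\,dx\,dt=o(\Lambda).\tag{20}$$

### Step 4: a sufficient condition for (18)

Let $\sigma(x)=\int_x^\infty K$. We prove (18) under the assumption
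$$\sigma(Z)^{2/(p+1)}\int_0^ZD(\rho)\,d\rho\to0\qquad(Z\to\infty).\tag{21}$$
The left side of (18) is the integral of $q$ over $\{x>0,\ 0<t-x<\Lambda\}$. Fix $\eta>0$, and let $Z\ge\Lambda$ be the least number with $\Lambda\sigma(Z)^{2/(p+1)}\le\eta$. We split the region in three.

*The part $t\le2\Lambda$* contributes $o(\Lambda)$ by (20).

*The part $2\Lambda\le t\le Z+\Lambda$* has measure zero unless $Z>\Lambda$, and in that case $\Lambda^{-1}=\eta^{-1}\sigma(Z)^{2/(p+1)}$. Use (19) with $\tau=\Lambda$ and $\rho=t-\Lambda$. By (21), the contribution is at most
$$C\int_\Lambda^ZD(\rho)\,d\rho+C\Lambda\sigma(\Lambda)=o(\Lambda).$$

*The part $t\ge Z+\Lambda$* lies in $x\ge Z$. For $0\le\tau\le\Lambda$, (7) gives $|u(\tau+x,x)|\le|u(x,x)|+C\Lambda^{1/2}$. Using (19) for the $l^2$ term,
$$\int_Z^\infty q(\tau+x,x)\,dx\le C\Big(D(Z)+ZK(Z)+\int_Z^\infty KF(u(x,x))\,dx+\Lambda^{(p+1)/2}\sigma(Z)\Big).$$
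By (6) and the choice of $Z$, this is at most $o(1)+C\eta^{(p+1)/2}$, uniformly in $\tau$.

Letting $\Lambda\to\infty$ and then $\eta\to0$ proves (18).

### Step 5: the three classes of data

(a) Let $\varphi$ be supported in $[-b,b]$. If $K$ vanishes for large $x$, then so does $\sigma$, and (21) is trivial. Otherwise $D(\rho)\le EK(\rho)/K(b)$ for $\rho\ge b$. Then $D$ is integrable and (21) holds.

(b) By Lemma 5 and (12), the function $E-E_0\circ\Phi$ is nonnegative and upper semicontinuous on $\mathcal E$. Its zero set is therefore a $G_\delta$ set of scattering data, and it contains $X$ by the proof of (a). The space $X$ is dense in $\mathcal E$: since $u_0=o(|x|^{1/2})$ by (H), smooth cutoffs $\chi(x/n)\varphi$ converge to $\varphi$.

(c) Here $0<\kappa<1<\gamma$ and $\sigma(Z)^{2/(p+1)}\asymp Z^{\kappa-1}$. For $\rho\ge1$,
$$\rho^\kappa\beta_\rho(x)\le C\rho^\kappa\min\{1,\langle x\rangle^\gamma\rho^{-\gamma}\}\le C\langle x\rangle^\kappa,$$
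and the left side tends to zero pointwise. By dominated convergence $D(\rho)=o(\rho^{-\kappa})$, which gives (21). ∎

## 6. Proof of Theorem 4

**(a)** Fix $z\in\mathbb R$ and $g\in C_c^\infty(z-1,z+1)$ with $g(z)=1$. Take $\varphi=\varepsilon(g,-g')$, so that $u_{\rm lin}=\varepsilon g(x-t)$.

The solution vanishes for $x-t\ge z+1$. The strip $z\le x-t\le z+1$ has vertical sections of length one. So in this strip (3) gives
$$|u-u_{\rm lin}|(t,x)\le\tfrac12\|K\|_1\sup|u|^p,$$
where the supremum is over the strip between times $0$ and $t$. For small $\varepsilon>0$, a continuity argument gives $u=u_{\rm lin}+O(\varepsilon^p)$ in the strip, uniformly for $t\ge0$. By (10),
$$\int_z^\infty K=\lim_{\varepsilon\downarrow0}\varepsilon^{-p}(r_0-R)(z).$$
The point value is meaningful because $r_0-R$ is continuous. This determines $K$.

**(b)** Let $u^1,u^2$ be the two solutions and put $k=K_1-K_2=-\mathcal K'$. For $z\in[-1,1]$, let $\Delta_z$ be the forward triangle with base $[z,2-z]$, and let $G(z)=\|\mathcal K\|_{L^2(z,1)}$. Constants now depend only on $p$ and $B$. Both energies are at most $C$, and $|u^j|\le C$ on $\Delta_{-1}$ by the first bound in (7).

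For $(t,x)\in\Delta_z$, the function
$$g(y)=\int_0^{t-|x-y|}f(u^1(s,y))\,ds$$
lies in $H_0^1(x-t,x+t)$, with $\|g'\|_2\le C$. Hence
$$\Big|\iint_{\Delta(t,x)}kf(u^1)\Big|=\Big|\int\mathcal Kg'\Big|\le CG(z).$$
Subtract the two Duhamel formulas, write $N_1-N_2=kf(u^1)+K_2(f(u^1)-f(u^2))$, and apply (G). This gives
$$\sup_{\Delta_z}|u^1-u^2|\le CG(z).\tag{22}$$

By (10) and an integration by parts along the null line,
$$\begin{aligned}R_2(z)-R_1(z)={}&\mathcal K(z)f(u_0(z))+\int_z^1\mathcal K(y)\big(f'(u^1)\partial_+u^1\big)(y-z,y)\,dy\\&+\int_z^1K_2(y)\big(f(u^1)-f(u^2)\big)(y-z,y)\,dy.\end{aligned}$$
The first integral is $O(G(z))$ by (6), and the second is $O(G(z))$ by (22). Thus
$$\big|R_2(z)-R_1(z)-\mathcal K(z)f(u_0(z))\big|\le CG(z).$$
This gives the upper bound in (b). Since $|f(u_0)|\ge B^{-p}$ on $[-1,1]$, it also gives
$$-(G^2)'=\mathcal K^2\le C|R_1-R_2|^2+CG^2,\qquad G(1)=0.$$
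Gronwall's inequality yields $G(-1)\le C\|R_1-R_2\|_{L^2(-1,1)}$, which is the lower bound.

Finally, $\|R_1-R_2\|_{L^2(-1,1)}\le C\|\Phi_1(\varphi)-\Phi_2(\varphi)\|_Y$. The last assertion follows from the Gagliardo–Nirenberg inequality on $[-1,1]$:
$$\|\mathcal K'\|_\infty\le C_m\|\mathcal K\|_{L^2}^{2m/(2m+3)}\|\mathcal K\|_{C^{m+1}}^{3/(2m+3)}.\qquad∎$$
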